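# A Short Classification of the GL(3) Quantum Matrix Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ewen and Ogievetsky found that, up to twisting, the quantum matrix groups GL(3) are exhausted by a list of 26 solutions. We prove this by hand from two trace identities for $3\times3$ matrices. No classification of quantum planes is used, and roots of unity are not excluded. The list reduces to ten families. All of them have the classical Poincaré series, including the solutions without a normal ordering, for which this was left open.

## Introduction

A quantum matrix group GL(3) coacts on a quantum plane and on a coplane, and its matrix elements generate an algebra of the same size as a polynomial ring in nine variables. Ewen and Ogievetsky [1] showed that such a group comes from a Yang-Baxter operator, and they listed all possibilities. Their argument combines a table of 17 planes, a table of 14 commutation laws for the determinant, and the normal forms of ternary cubics. Each surviving combination gives a polynomial system whose solutions are reported without the calculation. The Poincaré series is then checked by computer on 84 overlaps per solution.

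Later work covers parts of the problem. Ohn [2, 3] treats a central determinant with parameter equal to 1 or not a root of unity, again through the classification of cubics and, in one case, a machine resultant. Skryabin [4] excludes the elliptic planes of type A. The commutative plane and its twists are settled in [5, 6]. We also recall work of Shishmarov on planes of types E and H, which we could not consult and which may overlap with section 4.2. We know of no second proof of the whole classification.

Here an eigenvalue argument leaves three cases. In the first two, each quadratic equation has only three terms. In the third, the equations can be tested on one flag or one pencil of flags, and twelve of the solutions of [1] come from a single differential equation for a cubic polynomial. No overlaps have to be computed.

The setting, the characteristic matrices, the twist and the decomposition of cubic tensors are those of [1]. Our second trace identity is a form of their equation in degree three, and of the square relation for $A_2$ webs [8]. The calculation in degree four is akin to those in [7, 4]. From Ohn we take the replacement of overlaps by a dimension count [2] and the Fourier transform of section 4.1 [3]. Covariance is used to shorten the braid equation in [5] as well. The deformation argument of section 5 is Drinfeld's [9]. No classification result from these papers is used.

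Section 1 fixes the hypotheses. Section 2 derives the Yang-Baxter equation and the trace identities. Section 3 makes the reduction to three cases, which are solved in section 4; the theorem is stated at the beginning of that section. Section 5 determines the Poincaré series, and the appendix identifies our families with the 26 solutions.

## 1. Quantum planes and coplanes

Let $V=\mathbb C^3$, with basis $e_i$, dual basis $e^i$ and matrix units $e_{ij}$. Diagonal matrices are written as triples, and $\omega$ denotes either primitive cube root of unity.

A *plane* is an algebra generated by $V^*$ with a three-dimensional space of relations $\mathcal E\subset V^*\otimes V^*$. It has dimension 10 in degree three exactly when $\mathcal E\otimes V^*\cap V^*\otimes\mathcal E$ is a line $\mathbb CE$. As in [1], we require this, and we require $E$ to be nondegenerate: both $x\mapsto E(x,\cdot,\cdot)$ and $x\mapsto E_x:=E(\cdot,\cdot,x)$ map $V$ isomorphically onto $\mathcal E$. A *coplane* is defined in the same way by $\mathcal F\subset V\otimes V$ and $F\in V^{\otimes3}$, with slices $F_\xi$ for $\xi\in V^*$.

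There are then unique invertible matrices $Q,P$ with
$$E_{ijk}=Q^l_kE_{lij},\qquad F^{ijk}=P^k_lF^{lij}.\tag{1}$$
Applying (1) three times shows that $Q$ fixes $E$ and $P$ fixes $F$. An invertible matrix preserving $\mathcal E$ rescales $E$, and so commutes with $Q$. No relation is a square $\xi\otimes\xi\ne0$, since $\xi^{\otimes3}$ would then be proportional to $E$.

The *matrix algebra* $B$ is generated by nine elements $t^i_j$, subject to the relations that make it coact on plane and coplane. Thus $B_n^*$ consists of the operators on $V^{\otimes n}$ that preserve $\mathcal F$ and $\mathcal E^\perp$ in every two adjacent positions.

We keep one more standing assumption of [1]: at least one of the pairings
$$(\mathcal E\otimes V^*)\times(V\otimes\mathcal F),\qquad (V^*\otimes\mathcal E)\times(\mathcal F\otimes V)$$
is nondegenerate. In [1] both are eventually taken to be so. The further assumption made there, that the characteristic matrices commute when $E(F)=0$, is not needed.

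## 2. Quantum matrices and two trace identities

Suppose that $B_2$ and $B_3$ have the classical dimensions 45 and 165.

**i) Degree 2.** The relations are $\mathcal E\otimes\mathcal E^\perp+\mathcal F^\perp\otimes\mathcal F$, so
$$\dim B_2=45+\dim(\mathcal E^\perp\cap\mathcal F)^2 .$$
Hence there is a projector $A$ with image $\mathcal F$ and kernel $\mathcal E^\perp$. The space $B_n^*$ is the commutant of its copies $A_1,\dots,A_{n-1}$. Since $\mathcal E$ and $\mathcal F$ are in duality, the matrices
$$K^i_j=E_{mnj}F^{mni},\quad K'^i_j=E_{jmn}F^{imn},\quad X^i_j=E_{jmn}F^{mni},\quad Y^i_j=E_{mnj}F^{imn}$$
are invertible. By (1), $K=XQ=PY$, $Y=K'Q$ and $X=PK'$. Put $\kappa=E(F)=\operatorname{tr}K=\operatorname{tr}K'$.

**ii) Degree 3.** Let $U_i$ be the image of $A_i$. By assumption one of the maps $A_2:U_1\to U_2$ and $A_1:U_2\to U_1$ is bijective. The argument is symmetric, so let it be the first. Put $T=A_1A_2|_{U_1}$. Let $\mathcal Z$ be the algebra of operators on $U_1$ that commute with $T$ and preserve the lines $\mathbb CF\subset U_1$ and $\mathbb CE\subset U_1^*$. We claim that
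$$\dim B_3=100+\dim\mathcal Z.\tag{2}$$

Restriction maps $B_3^*$ into $\mathcal Z$. Its kernel is $\operatorname{Hom}(V^{\otimes3}/(U_1+U_2),\ker A_1\cap\ker A_2)$, of dimension $10\cdot10$. To see that it is onto, take $g_1\in\mathcal Z$ and transport it by $A_2$ to an operator $g_2$ on $U_2$. The two agree on $U_1\cap U_2=\mathbb CF$ and define an operator $g$ on $U_1+U_2$ commuting with $A_1,A_2$. The image of $(A_1,A_2):V^{\otimes3}\to U_1\oplus U_2$ is the hyperplane $E(u_1)=E(u_2)$, which $(g_1,g_2)$ preserves. So on a complement of $U_1+U_2$ we can choose $gz$ with $A_igz=g_iA_iz$. This proves (2).

The centralizer of $T$ therefore has dimension at least 65. This dimension is at most 9 times that of the largest eigenspace, so $T-\alpha$ has rank at most one for some $\alpha$. The centralizer of an operator $u\otimes\mu$ of rank one has dimension exactly 65, and the only lines it preserves in $U_1$ and $U_1^*$ are those of $u$ and $\mu$. Writing $\Theta z=E(z)F$, we conclude that
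$$A_1A_2A_1=\alpha A_1+\beta\Theta,\qquad A_2A_1A_2=\alpha A_2+\beta\Theta.\tag{3}$$
The second equation follows from the first on multiplying by $A_2$, because $A_2U_1=U_2$. Evaluation on $F$ gives $\alpha+\beta\kappa=1$.

**iii) Degree 4.** No further hypothesis enters here. For $z=F\otimes v$, eq. (3) gives
$$A_2A_3z=\alpha z+\beta\,Yv\otimes F.\tag{4}$$
Apply $A_1$ and use (3) again, noting that $A_1$ fixes $A_3z$. With $Lv=(E\otimes1)A_3z$ we obtain
$$F\otimes(\alpha v-\beta Lv)=\alpha A_3z-\beta A_1(Yv\otimes F).$$
The right side lies in $V\otimes V\otimes\mathcal F$. A nonzero tensor $F\otimes v'$ cannot lie there, since this would force $\mathcal F=V\otimes v'$ and make $F$ degenerate. So both sides vanish.

Neither $A_3z$ nor $A_1(Yv\otimes F)$ vanishes for all $v$, hence $\alpha$ and $\beta$ are both nonzero. Rescale $F$ so that $\beta=\alpha$. Then $\alpha=(1+\kappa)^{-1}$, $L=1$, and
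$$A_1(Yv\otimes F)=A_3(F\otimes v).\tag{5}$$
Applying $E\otimes1$ to (4) gives $XY=1$. Pairing (5) with $E(\cdot,\cdot,w)\otimes E(y,\cdot,\cdot)$ and putting $x=Qv$ gives
$$E(K'x,K'y,w)=E(x,y,Kw).$$
Thus $K'$ preserves $\mathcal E$ and commutes with $Q$. It follows that $K=Y^{-1}Q=K'^{-1}$ and that $K$ fixes $E$. By symmetry $K$ fixes $F$. So $K$ and $Q$ commute, both fix $E$ and $F$, and
$$X=KQ^{-1},\qquad P=K^2Q^{-1},\qquad \operatorname{tr}K=\operatorname{tr}K^{-1}=\kappa\ne-1.\tag{6}$$

Write $\kappa=1+q+q^{-1}$, so that $q\ne-1$ and $\alpha=q/(1+q)^2$. By (3), the operator
$$\hat R=1-(1+q)A,\qquad A^{ij}_{kl}=F^{nij}K^r_nE_{rkl},\tag{7}$$
satisfies $\hat R_1\hat R_2\hat R_1=\hat R_2\hat R_1\hat R_2$.

Now regard the slices as matrices and put $M(\xi,x)=F_\xi E_x^{\mathsf T}$. The definition of $K$, and the first equation (3) taken between $E_x\otimes\xi$ and $F_\eta\otimes y$, read
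$$\operatorname{tr}M(\xi,x)=\xi(Kx),\tag{I}$$
$$(1+\kappa)\operatorname{tr}\big(K\,M(\xi,x)M(\eta,y)\big)=\xi(Kx)\,\eta(Ky)+\xi(y)\,\eta(Kx).\tag{II}$$

A *solution* will mean tensors $E,F$, together with commuting invertible matrices $K,Q$ fixing them, such that (1), (6), (I) and (II) hold. For any solution, (I) shows that the slices span three-dimensional spaces in duality. Eq. (II) gives $T=\alpha(1+\Theta)$, which is invertible. So both pairings of section 1 are nondegenerate, and (3) and the Yang-Baxter equation hold. If moreover the two intersections of section 1 are lines, then (2) gives $\dim B_3=165$.

## 3. Twists and the characteristic matrices

A matrix $Z$ fixing $E$ and $F$ defines the *twist*
$$E'=E\circ(Z^{-1}\otimes1\otimes Z),\qquad F'=(Z\otimes1\otimes Z^{-1})F .$$
It preserves $K$ and replaces $Q$ by $Z^3Q$ and $X$ by $Z^{-3}X$. It conjugates all the $A_i$ by $1\otimes Z\otimes Z^2\otimes\cdots$, so it preserves solutions and Poincaré series. So does *transposition*, the exchange of $(V,E)$ with $(V^*,F)$.

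Solutions are *equivalent* if they are related by twists, transposition, changes of basis and rescalings $(E,F)\mapsto(cE,F/c)$. We show that every solution obtained in section 2 is equivalent to one of the following. Indices are taken modulo 3, and $k_i,Q_i$ denote diagonal entries of $K,Q$.

* **Hesse case.** $K,Q$ are diagonal of determinant 1, and $E_{ijl}=F^{ijl}=0$ unless $i+j+l\equiv0$.
* **Cyclic case.** $K,Q$ are diagonal with $k_{i+1}=k_i^{-2}$, $Q_{i+1}=Q_i^{-2}$, and $E_{ijl}=F^{ijl}=0$ unless $i+j+l\equiv1$.
* **Unipotent case.** $K$ is unipotent and $X=1$.

By (6), if $\det K=1$ then the eigenvalues of $K$ are $1,q,q^{-1}$.

**The eigenvalues $1,1,-1$ do not occur.** Otherwise decompose $V=V_+\oplus\mathbb Ce_3$ accordingly. Then $E_{e_3}=\ell\otimes e^3+e^3\otimes\ell'$ and $F_{e^3}=v\otimes e_3+e_3\otimes v'$, where $K$ fixes $\ell,\ell',v,v'$. By (I), $\ell(v)+\ell'(v')=-1$. This excludes a Jordan block, so $K=1$ on $V_+$.

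For $x\in V_+$ and $\xi\in V_+^*$ the slices are block diagonal, and $M(\xi,x)=M_+\oplus\mu$. By (1) the polynomial $\mu(\xi,x)$ is nonzero. The two identities give $\operatorname{tr}M_+=\xi(x)-\mu$ and $\operatorname{tr}M_+^2=\xi(x)^2+\mu^2$, whence $\det M_+=-\mu\,\xi(x)$. This is impossible, because $\det M_+$ is a polynomial in $\xi$ times a polynomial in $x$.

**Weights.** The Zariski closure of the group generated by $X$ fixes $E,F$, and is the product of a divisible and a finite abelian group. After a twist, $X$ therefore has finite odd order. Decompose $V$ into joint generalized eigenspaces of $K$ and $X$, with *weights* in $(\mathbb C^*)^2$. A component of $E$ or $F$ vanishes unless its three weights have product 1. If two different weights have the same square, their $K$-eigenvalues are opposite.

**Three weights $p_1,p_2,p_3$.** If their product is 1, we are in the Hesse case. Otherwise draw an arrow $i\to j$ when $p_i^2p_j=1$. At most one arrow leaves each vertex, and there are no 2-cycles. If every vertex has an arrow to another vertex, we are in the cyclic case.

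If vertex 3 has no such arrow, it receives at least two arrows, since $E_{e_3}$ is neither zero nor a square. Applying the same remark to the other vertices leaves, up to numbering, $1\to3\leftarrow2$ or $1\to2\to3\to3$. In the first case $k_2=-k_1$, so (6) gives $k_3=1$, and we get the excluded eigenvalues. In the second $k_2=-k_3$, so (6) gives $k_1=1$. The arrows then give $k_2=k_3=1$, a contradiction.

**Two weights $p,p,p'$.** Suppose $p^2p'\ne1$. Since $E_{e_3}$ is neither zero nor a square, $pp'^2=1$. Since $E_{e_1},E_{e_2}$ are independent, $p^3=1$. Hence $p^2=p'^2$, and (6) leads again to the eigenvalues $1,1,-1$.

Thus $p^2p'=1$. Then $\det K=1$ and $K$ has a repeated eigenvalue, so it is unipotent. We have $X=(\chi,\chi,\chi^{-2})$ with $\chi^6\ne1$, and only components with weights $p,p,p'$ occur. The twist by $(z,z,z^{-2})$ with $z^3=\chi$ makes $X=1$.

**One weight.** Its cube is 1, so by (6) $K$ is unipotent and $X=\chi$ is a cube root of unity. Write $K=S^6$ and $S=e^m$, where in a suitable basis $m$ is $0$, $e_{13}$ or $e_{12}+e_{23}$. Define $\tilde E,\tilde F$ by
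$$E=\tilde E\circ(S^{-2}\otimes1\otimes S^2),\qquad F=\tfrac12(S^{-2}\otimes1\otimes S^2)\tilde F.\tag{8}$$
They are fixed by $S$ and satisfy (1) with the scalars $\chi^{-1},\chi$. Put $\tilde M(\xi,x)=\tilde F_\xi\tilde E_x^{\mathsf T}$. We have
$$M(\xi,x)=\tfrac12S^{-2}\tilde M(\xi S^2,S^2x)S^{-2},\qquad S\tilde M(\xi,x)S^{-1}=\tilde M(\xi S^{-1},Sx).$$
After renaming the arguments, the two identities become
$$\operatorname{tr}\big(S^{-4}\tilde M(\xi,x)\big)=2\,\xi(S^2x),\tag{I$'$}$$
$$\operatorname{tr}\big(S^{-1}\tilde M(\xi,x)S^{-1}\tilde M(\eta,y)\big)=\xi(S^2x)\eta(S^2y)+\xi(S^{-1}y)\eta(S^{-1}x).\tag{II$'$}$$

The bracket $\langle g_1,g_2,g_3\rangle=\tilde E\big((g_1\otimes g_2\otimes g_3)\tilde F\big)$ is cyclically symmetric, and is unchanged when all $g_i$ are multiplied by $S$. In this notation (I′) says
$$\langle S^{-2},S^2,g\rangle=2\operatorname{tr}g.\tag{9}$$

It remains to remove $\chi\ne1$. The corresponding eigenspaces of the cyclic shift are adjoint representations of $SL(V)$. So $\tilde E,\tilde F$ correspond to traceless matrices $a,b$ commuting with $m$, and their pairing to $\operatorname{tr}ab$.

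Grade $V$ by the degrees $(0,0,0)$, $(1,0,-1)$ or $(2,0,-2)$ in the three cases for $m$. Then $m$ has degree 2, and tensors annihilated by $m$ have no components of negative degree. For $g$ of degree at least $-1$ we may therefore replace $S$ by 1 in (9).

Taking $g=1$ gives $\operatorname{tr}ab\ne0$. This excludes $m=e_{12}+e_{23}$, whose traceless centralizer is strictly triangular. Taking $g$ traceless and summing over the three positions gives $\operatorname{tr}(a[g,b])=0$, so $[a,b]\in\mathbb Cm$. Thus $(\operatorname{ad}a)^2b=0$, and $b$ preserves the generalized eigenspaces of $a$.

The matrices $a,b$ are simultaneously triangular, so $a$ is not nilpotent. Being traceless, it has a simple eigenvalue. In a basis adapted to this eigenvalue, $(z,z,z^{-2})$ commutes with $a,b,m$. The twist with $z^3=\chi$ again makes $X=1$.

## 4. The solutions

The Hesse solutions have $K=(1,q,q^{-1})$ with $q\ne0,-1$, and
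$$E_{123}=1,\quad E_{132}=-\nu,\quad E_{iii}=a_i,\qquad F^{123}=\frac1{1+q},\quad F^{132}=\frac{-q}{\nu(1+q)},\quad F^{iii}=b_i.\tag{10}$$
The other components follow from (1) or vanish.

| | $Q$ | conditions | nonzero $a_i,b_i$ |
|---|---|---|---|
| H1 | $K$ | $\nu\ne0$ | none |
| H2 | $K$ | $\nu^3=q$ | $a_1=1$ |
| H3 | $1$ | $\nu^3=q=\omega$ | $a_2=1$ |
| H4 | $(q^{-1},1,q)$ | $\nu=q^3=1$ | $a_2=b_3=1$ |
| H5 | $1$ | $\nu^3=q=\omega$ | $a_2=a_3=1,\ b_1=(1-q)^{-1}$ |

**Table 1: Hesse solutions**

For the cyclic solution, extend a basis $f_0,f_1,f_2$ and its dual by $f_{a+3}=\omega f_a$ and $f^{a+3}=\omega^{-1}f^a$. Then $K=Q$ is the shift $f_a\mapsto f_{a+1}$ and, omitting tensor signs,
$$\begin{aligned}E&=\sum_{a=0}^2\big(f^af^{a+1}f^a+f^{a+1}f^af^{a+1}+f^{a+2}f^{a+1}f^a\big),\\ F&=\sum_{a=0}^2\big(f_af_af_a+f_af_af_{a+1}+f_af_{a+1}f_{a+1}\big).\end{aligned}\tag{C}$$

The unipotent solutions have $K=Q=e^{6m}$ and are given by (8) with $\tilde E=\varepsilon+\phi$ and $\tilde F=\varepsilon+\psi$. Here $\varepsilon$ is the usual alternating tensor. The tensors $\phi,\psi$ are symmetric, and are written as cubic forms in the coordinates of $x\in V$ and $\xi\in V^*$.

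| | $m$ | $\phi$ | $\psi$ | conditions |
|---|---|---|---|---|
| J1 | $\mu e_{13}$, $\mu=0,1$ | $c_0x_3^3+3c_1x_2x_3^2$ | $d_0\xi_1^3+3d_1\xi_1^2\xi_2$ | $d_1-c_1=\mu$ or $-2\mu$ |
| J2 | $e_{13}$ | $c_0x_3^3+3c_1x_2x_3^2$ | $3d_1\xi_1^2\xi_2+d_3\xi_2^3$ | $d_3\ne0$; $(c_1,d_1)=(0,1)$ or $(1,-1)$ |
| J3 | $e_{12}+e_{23}$ | $3x_3(x_2^2-2x_1x_3)$ | $0$ | |
| J4 | $e_{12}+e_{23}$ | $10x_3^3+6x_3(x_2^2-2x_1x_3)$ | $-6\xi_1(\xi_2^2-2\xi_1\xi_3)$ | |

**Table 2: unipotent solutions**

**Theorem.** *For a plane and a coplane as in section 1, the following are equivalent.*

1. *$\dim B_2=45$ and $\dim B_3=165$.*
2. *The plane, the coplane and $B$ have the classical Poincaré series.*
3. *The pair $(E,F)$, suitably normalized, is equivalent to one of H1–H5, C, J1–J4.*

*Every entry of the list defines such a plane and coplane, and (7) is a Yang-Baxter operator for it. All entries except C admit a normal ordering; the plane of C admits none.*

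In this section we solve the three cases of section 3. All equations are accounted for, so the calculation also shows that each entry is a solution. Section 5 proves the remaining assertions.

In the Hesse and cyclic cases, any two indices of a component determine the third, which we denote by $*$. Put $w_{ijl}=E_{ijl}F^{ijl}$, without summation. By (1) and (6), $w_{ijl}=k_l^2w_{lij}$. Identity (I) says $\sum_nw_{n*x}=k_x$.

For basis indices $\xi,x,\eta,y$, the trace in (II) is
$$\sum_nk_nF^{nj\xi}E_{ijx}F^{il\eta}E_{nly},\tag{11}$$
where $n$ determines $j,i,l$. Both sides of (II) vanish unless $\xi+\eta\equiv x+y$, and exchanging $(\xi,x)$ with $(\eta,y)$ gives an equivalent equation. So (II) consists of
$$\sum_nk_nw_{n*x}w_{n*y}=\alpha k_x(k_y+\delta_{xy}),\qquad \sum_nk_nw_{njy}w_{*jx}=\alpha k_x\quad(x\ne y),\tag{12}$$
together with the equations
$$\text{the sum (11) vanishes for }x=y=p,\ \ \xi=p+1,\ \ \eta=p+2\tag{13}$$
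and their transposes.

### 4.1 The Hesse case

Here $K=(1,q,q^{-1})$. Write $a_i=E_{iii}$, $b_i=F^{iii}$, $r_i=a_ib_i$, and
$$w_{123}=w_{231}=q^{-2}w_{312}=s,\qquad w_{132}=w_{321}=q^2w_{213}=t.$$
For the $a_i,b_i$, invariance and cyclicity amount to
$$a_i\ne0\ \Rightarrow\ Q_i=1=k_i^3,\qquad b_i\ne0\ \Rightarrow\ Q_i=k_i^2,\ \ k_i^3=1.\tag{14}$$

**The $r_i$ can be made zero.** If $q\ne1$, then $r_2=r_3=0$ by (14). The first equation (12), for $(x,y)=(2,3)$ and $(1,2)$, gives $st=\alpha$ and $r_1t=0$.

If $q=1$, then (I) and (12) give $r_i=r$, $r+s+t=1$ and $4(rs+st+tr)=1$. Suppose $r\ne0$. Then $Q=P=1$. After rescaling the basis, the components $E_{i,i+j,i+2j}=\gamma_j$ and $F^{i,i+j,i+2j}=\gamma_j'$ do not depend on $i$. The twist by $e_i\mapsto e_{i+1}$ permutes $r,s,t$ cyclically, so we are done unless $rst\ne0$.

The equation $4(rs+st+tr)=(r+s+t)^2$ means that $\gamma_j\gamma_j'=\rho_j^2$ with $\sum\rho_j=0$. For $z_j=(\gamma_j/\rho_j)^3$, eq. (13) and its transpose become
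$$\sum\rho_jz_j^{-1}=0,\qquad\sum\rho_jz_j=0.$$
By the Vandermonde determinant two of the $z_j$ coincide. Since the $\rho_j$ are nonzero, all three do. Rescaling $E$ gives $\gamma_j=\omega^{n_j}\rho_j$.

Multiplying $E$ by $\omega$, multiplying $e_1$ by $\omega$, and twisting by $(\omega,\omega^2,1)$ shift $(n_j)$ by $(1,1,1)$, $(0,1,1)$ and $(0,2,1)$. So we can reach $\gamma_j=\rho_j$. In the basis $\sum_i\omega^{li}e_i$ the solution is again of Hesse form, now with $a_l=3\sum\rho_j=0$.

**The remaining equations.** With $r_i=0$, the equations above and (I) give $s=1/(1+q)$ and $t=q/(1+q)$. These values satisfy (I) and all of (12), and we arrive at the form (10). Put
$$\theta=-\frac{E_{132}E_{321}E_{213}}{E_{123}E_{231}E_{312}}=\frac{\nu^3Q_3}{Q_2}.$$
Transposition replaces $\theta$ by $1/(q\theta)$. For $(p,i,j)$ in cyclic order, (13) is
$$a_p\big(k_pF^{pji}F^{ipj}E_{ijp}+k_jF^{jpi}F^{pij}E_{jip}\big)+k_ib_ib_jE_{ijp}E_{jip}=0.\tag{15}$$
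The second term in the bracket is $-\tau_p\theta$ times the first, where $\tau=(q,q^{-1},q^2)$. With $\sim$ denoting equality up to a nonzero factor, (15) and its transpose are
$$(1-\tau_p\theta)\,a_p\sim b_ib_j,\qquad \Big(1-\frac{\tau_p}{q\theta}\Big)b_p\sim a_ia_j.$$
The coefficient of $a_1$ vanishes at $\theta=q^{-1}$ and that of $b_1$ at $\theta=1$. The other four unknowns can be nonzero only if $q^3=1$, and then their coefficients vanish at $\theta=q$.

Suppose $a_ia_j\ne0$. Then $b_p$ and its coefficient are nonzero, and $b_i=b_j=a_p=0$. The coefficients of $a_i,a_j$ must vanish. This forces $\theta=q$, $q^3=1\ne q$ and $p=1$. The transpose of (15) determines $b_1$, and we get H5. Two nonzero $b$'s give the transposed solution.

Otherwise at most one $a$ and one $b$ are nonzero. They have different indices, and the only condition is that their coefficients vanish. Up to transposition and renumbering, this gives the patterns H1–H4.

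Finally we normalize. A diagonal change of basis of determinant 1 scales any two of the $a_i,b_j$ with different indices to 1. Any two matrices $Q$ allowed by (14) differ by the cube of a diagonal matrix fixing $E,F$. The twist by $(1,\omega,\omega^2)$ keeps $Q$ and multiplies $\nu$ by a primitive cube root of unity. This gives table 1.

### 4.2 The cyclic case

Put $u_i=w_{i,i+1,i}$. None of these vanishes, since no slice is zero or a square. Fix $i$ and write $k=k_i$, so that $k^9=1$. Identity (I) reads
$$(k+k^{-1})u_i+u_{i-1}=1.\tag{16}$$
If $k^3=1$, then $K$ is scalar, and $K=1$ by (6). Now (16) gives $u_i=\frac13$, and (12) gives $\frac13=\frac14$. Hence $k^3=\omega$, $\kappa=0$ and $\alpha=1$.

The number $\gamma=Q_i^3$ does not depend on $i$. Dividing (13) for $p=i$ by $E_{i,i+1,i}F^{i+1,i+2,i+1}$ gives the linear equation
$$\omega u_i+(k^{-2}\gamma^{-1}+k^{-1}\gamma)\,u_{i-1}=0.$$
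Its transpose has $\gamma'=\omega^2/\gamma$ in place of $\gamma$. Subtracting gives $(\gamma-\gamma')(k-\omega)=0$, so $\gamma=\gamma'=\omega$. Thus $X$ is a scalar cube root of unity, and a twist by a power of $K$ makes it 1.

We now have $u_i=-(k+k^{-1})u_{i-1}$. With $\delta=k^3-k^{-3}$, the unique solution of this and (16) is
$$u_{i-1}=\frac{k^{-1}-k}{\delta},\qquad u_i=\frac{k^2-k^{-2}}{\delta},\qquad u_{i+1}=\frac{k^{-4}-k^4}{\delta}.$$
Eqs. (12) become
$$k^{\mp1}u_i^2+u_iu_{i+1}+k^{\pm1}u_{i-1}u_{i+1}=k^{\mp1},\qquad (k+k^2)u_i^2+k^6u_{i-1}^2=k+k^2.$$
They hold because $\delta^2=-3$ and $k^6+k^3+1=0$.

Rescaling the basis gives the $E_{i,i+1,i}$ arbitrary nonzero values, so there is just one solution for each $\omega$. To identify it, put $f_a=\sum_ik_i^ae_i$ and $f^a=\frac13\sum_ik_i^{-a}e^i$ in (C). These tensors satisfy (1) with $P=Q=K$, and
$$E_{i,i+1,i}=\tfrac19(1+k^2+k^{-2}),\qquad F^{i,i+1,i}=3(1+k+k^{-1}).$$
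Their product is $u_i$, as required.

### 4.3 The unipotent case

The tensors $\tilde E,\tilde F$ are now cyclically symmetric, so $\tilde E=\ell\varepsilon+\phi$ and $\tilde F=\ell'\varepsilon+\psi$ with scalars $\ell,\ell'$. A *flag* is a pair $(\xi,x)$ with $\xi(x)=0$.

**Flags suffice.** We claim that, given (I′), identity (II′) need only be checked when $(\eta,y)=(\xi,x)$ is a flag.

Let $D$ be the difference of its two sides. It is symmetric in the two pairs. Substitute $(\eta,y)=(e^iS^4,e_i)$ and sum over $i$: by (9), each side gives $4\xi(S^2x)$. Substitute instead $(\eta,x)=(e^iS^{-5},e_i)$: the left side gives $2\langle S^{-1},S^3,y\otimes\xi\rangle=4\xi(S^{-1}y)$, and so does the right side.

Suppose that $D\ne0$ vanishes on flags. Its lowest component $D_0$, for the grading of section 3, also vanishes on flags, and all its ordinary contractions are zero. By symmetry $D_0$ lies in
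$$(S^2V\otimes S^2V^*)\oplus(\Lambda^2V\otimes\Lambda^2V^*).$$
In dimension three, contraction is injective on the second summand. So $D_0$ is a harmonic polynomial in $(\xi,x)$ divisible by $\xi(x)$, and hence zero. This contradiction proves the claim.

**Triangular pairs.** Call $\phi,\psi$ *triangular* if
$$\phi=c_0x_3^3+3c_1x_2x_3^2+3c_2x_2^2x_3+c_3x_2^3+3c'x_1x_3^2,$$
$$\psi=d_0\xi_1^3+3d_1\xi_1^2\xi_2+3d_2\xi_1\xi_2^2+d_3\xi_2^3+3d'\xi_1^2\xi_3.$$
For such a pair, $\tilde M(e^1,e_1)$ is upper triangular with trace $2\ell\ell'$. So (I′) gives $\ell\ell'=1$, and we normalize $\ell=\ell'=1$. Being bilinear, (I′) then also needs to be checked only on flags. Transposition, followed by reversal of the basis, exchanges each $c$ with the corresponding $-d$.

All remaining calculations use the three matrices
$$\tilde F_{e^1}=\begin{pmatrix}d_0&d_1&d'\\d_1&d_2&1\\d'&-1&0\end{pmatrix},\quad
\tilde E_{e_3}^{\mathsf T}=\begin{pmatrix}0&-1&c'\\1&c_2&c_1\\c'&c_1&c_0\end{pmatrix},\quad
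\tilde E_{e_2}^{\mathsf T}=\begin{pmatrix}0&0&1\\0&c_3&c_2\\-1&c_2&c_1\end{pmatrix}.$$
If $c_3=0$, then $\operatorname{tr}\tilde M(e^1,e_2)^2=2(c_2-d')^2$. For $m=0$, identity (II′) and transposition therefore give
$$c_3=0\ \Rightarrow\ d'=c_2,\qquad d_3=0\ \Rightarrow\ d_2=c'.\tag{17}$$

**Reduction for $m=0$.** We show that either we are in the Hesse case, or the pair is triangular with $c'=d'=0$. Identity (I′) says
$$\phi_{ijk}\psi^{ijl}=\gamma\,\delta^l_k,\qquad\gamma=2-2\ell\ell'.\tag{18}$$

Suppose the cubic $\phi$ is smooth or has a node. Then in some basis
$$\phi=a_0x_1x_2x_3+\sum a_ix_i^3,\qquad a_0^3+27a_1a_2a_3\ne0.$$
For a smooth cubic this is the Hesse normal form. For a node at $e_1$, write $\phi=x_1x_2x_3+h(x_2,x_3)$ and absorb the mixed terms of $h$ into $x_1$.

By (18), $\psi$ is orthogonal to the six forms $x_j\partial_i\phi=a_0x_j^2x_l+3a_ix_i^2x_j$, where $i,j,l$ are distinct. They form two systems of determinant $a_0^3+27a_1a_2a_3$, so they span all the $x_i^2x_j$ with $i\ne j$. We are in the Hesse case.

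Otherwise $\phi=3c'x_1x_3^2+h(x_2,x_3)$. If $\phi$ is not a cone, then $c'\ne0$, and we can reduce $h$ to a nonzero term $c_3x_2^3$ or $3c_2x_2^2x_3$. In both cases the diagonal equations (18) give $\gamma=0$, and (18) then shows that $\psi$ is triangular with $d_3=0$. It also gives $d_2=0$ in the first case and $c_2d_2+2c'd'=0$ in the second. Both contradict (17).

The same applies to $\psi$. So we may assume that both forms are cones, with vertices $v\in V$ and $\zeta\in V^*$. Then $\gamma=0$. If $\zeta(v)\ne0$, they are binary cubics on dual planes. By (18) their spaces of first derivatives are orthogonal. As binary quadrics form a three-dimensional space, one of these spaces has dimension at most one. That form has at least a plane of vertices, and we can choose the vertices anew with $\zeta(v)=0$. Taking $v=e_1$ and $\zeta=e^3$ gives a triangular pair with $c'=d'=0$.

**The case $m=\mu e_{13}$, $\mu=0,1$.** For $\mu=1$, invariance under $m$ says precisely that the pair is triangular with $c'=d'=0$. So both values of $\mu$ can be treated together. Put $\Phi(s)=\phi(0,s,1)$ and $\Psi(t)=\psi(1,t,0)$.

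The upper unitriangular group commutes with $m$ and translates $s$ and $t$ independently. Its orbit through $(e^1,e_3)$ is dense among flags, up to scalars. The identities are therefore equivalent to their values at this one flag, imposed on all translates.

At this flag, (I′) is $c_2d_2=0$. Thus $\Phi''(s)\Psi''(t)=0$, and after a transposition $\Phi''=0$. Then
$$S^{-1}\tilde M(e^1,e_3)=\begin{pmatrix}d_1+\mu&-d_0&c_1(d_1+\mu)\\d_2&c_1-d_1&c_0+c_1d_2\\-1&0&-c_1\end{pmatrix}.$$
By (II′) its square has trace $5\mu^2$. With $u=d_1-c_1$ this means $(u-\mu)(u+2\mu)=d_0d_2$. Imposing this on all translates gives
$$\big(\tfrac13\Psi'-c_1-\mu\big)\big(\tfrac13\Psi'-c_1+2\mu\big)=\tfrac16\Psi\Psi''.\tag{19}$$

If $\deg\Psi\le1$, we get J1. Degree two is impossible, as the leading coefficients would be $4d_2^2$ and $3d_2^2$. In degree three, translate to make $d_2=0$. Then (19) is equivalent to
$$d_0=0,\qquad u\in\{\mu,-2\mu\},\qquad 3d_1=2u+\mu.$$
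For $\mu=1$ this is J2. For $\mu=0$ it belongs to the Hesse case.

**The case $m=e_{12}+e_{23}$.** The invariant cubics are
$$\phi=c_0x_3^3+3c\,x_3(x_2^2-2x_1x_3),\qquad\psi=d_0\xi_1^3+3d\,\xi_1(\xi_2^2-2\xi_1\xi_3).$$
The matrices $\exp(tm+sm^2)$ commute with $m$ and replace $(c_0,d_0)$ by $(c_0-6cs,d_0+6ds)$. They move the flags $(e^1,e_3+\lambda e_2)$ over a dense set, so it suffices to test these flags on all such translates. We have
$$\tilde M(e^1,e_3+\lambda e_2)=\begin{pmatrix}4cd&-d_0&-2cd_0-2dc_0\\d-2c&cd&c_0\\-1&2d-c&4cd\end{pmatrix}+\lambda\begin{pmatrix}2d&-2cd&d_0\\-1&c&cd\\0&0&-c-2d\end{pmatrix}.$$
Here $S^{-4}=1-4m+8m^2$ and $S^{-1}=1-m+\frac12m^2$. The right sides of (I′) and (II′) are $4+4\lambda$ and $\frac{17}4+7\lambda+5\lambda^2$.

Identity (I′), and the coefficients of $\lambda^2$ and $\lambda$ in (II′), give respectively
$$3cd+4(c-d)=4,\qquad (c+2d+2)(c+2d-1)=0,\qquad (c+2d+2)(2c+d-2)=0.$$
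Hence $(c,d)$ is $(1,0)$, $(0,-1)$ or $(2,-2)$. The constant term of (II′) then reads $d_0=0$, $c_0=0$ or $c_0-d_0=10$, respectively. Each of these conditions describes one orbit of the translations above. We obtain J3, its transpose, and J4.

## 5. Poincaré series and normal ordering

**Solutions other than C.** Give $e_i$ a degree $h_i$ and $e^i$ the degree $-h_i$, with $\sum h_i=0$. For table 1 choose $h_i<0$ if $a_i\ne0$ and $h_i>0$ if $b_i\ne0$. For table 2 choose $h=(2,1,-3)$. The six components of $E$ or $F$ with distinct indices are nonzero and have degree zero. All other nonzero components have positive degree.

Thus $A=A_0+\text{terms of positive degree}$. Here $A_0$ annihilates each $e_i\otimes e_i$, and on the span of $e_i\otimes e_j,\ e_j\otimes e_i$ it is a projector of rank one without zero entries. The algebras of $A_0$ are skew polynomial planes and the multiparameter quantum matrices. In the latter, $t^j_kt^i_l$ for $i<j$ is a combination of $t^i_kt^j_l$ and $t^i_lt^j_k$, and $t^i_lt^i_k$ is a multiple of $t^i_kt^i_l$.

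The relations of $B$ are the matrix entries of the idempotent map $g\mapsto Ag(1-A)+(1-A)gA$. So each homogeneous relation for $A_0$ extends to one for $A$ by terms of higher degree. The same holds for the planes.

Order the words of a given length by decreasing degree, and lexicographically within a degree. We obtain terminating rules that order every monomial. The planes then have dimension at most 10 in degree three, so the intersections of section 1 are lines. By (2), $\dim B_3=165$.

In all three algebras the ordered cubic monomials are therefore independent, and every overlap resolves. By the diamond lemma [10], the ordered monomials form a basis in every degree.

**The Poincaré series of C.** We deform C to the classical solution in characteristic three. Let $\pi^4=1-\omega$, and let $\mathcal O$ be the localization of $\mathbb Z[\pi]$ at $(\pi)$. It is a discrete valuation ring with residue field $\mathbb F_3$.

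Modulo $\pi$, the coordinates of a vector or covector in the basis $f_a$ or $f^a$ form a function of $a\in\mathbb F_3$. Use the basis $g_j=\sum_{a=0}^2a^jf_a$, $j=0,1,2$. It consists of polynomials of degrees $0,1,2$, and its dual basis of polynomials of degrees $2,1,0$.

Evaluate (C) on monic polynomials of degrees $i,j,l\le2$. The sum of $a^n$ over $\mathbb F_3$ is zero for $n=0,1,3$ and is $-1$ for $n=2$. It follows that $E$ and $F$ vanish modulo $\pi$ when $i+j+l<3$, and take the values $j-l$ and $l-j$ when $i+j+l=3$.

All components lie in $\mathbb Z[\omega,\frac12]$, so those that vanish modulo $\pi$ are divisible by $\pi^4$. Passing to the basis $\pi^{j-1}g_j$ multiplies a component by $\pi^{i+j+l-3}$. In this basis $E$ and $F$ are integral and reduce to $\pm\varepsilon$. Hence $A$ is integral and reduces to the ordinary antisymmetrizer.

Each of the three algebras thus has a form $G=T(W)/(\mathcal R)$ over $\mathcal O$, where $\mathcal R$ is a direct summand of $W\otimes W$ and $G/\pi G$ is a polynomial ring. The rank of $G_n$ is at most the classical dimension, with equality exactly when $G_n$ is free. As before, the intersections of section 1 must be lines, and $\dim B_3=165$. So $G_n$ is free for $n\le3$, and $\mathcal R_3=\mathcal R\otimes W\cap W\otimes\mathcal R$ reduces onto the alternating tensors.

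Suppose that $G_j$ is free for $j<n$. The complex of free modules
$$G_{n-3}\otimes\mathcal R_3\longrightarrow G_{n-2}\otimes\mathcal R\longrightarrow G_{n-1}\otimes W$$
has cokernel $G_n$. Modulo $\pi$ it is part of the Koszul complex of a polynomial ring, so it is exact in the middle. Over the fraction field, the ranks of the two maps are at least their ranks modulo $\pi$. Their sum is at most the rank of the middle term. Hence both ranks are unchanged, and $G_n$ is free. By induction, all three Poincaré series are classical.

**C has no normal ordering.** With generators $z_a=f^a$, the relations of its plane are
$$z_0z_1+z_2z_1+\omega z_0z_2,\qquad z_1z_0+z_1z_2+\omega^2z_0z_2,\qquad z_2z_1+\omega z_1z_0+\omega^2z_2z_0.$$
Suppose that, for some generators $y_1<y_2<y_3$ and some multiplicative order, the leading words are one from each pair $\{y_iy_j,y_jy_i\}$, $i\ne j$. Let $v_1,v_2,v_3$ be the dual basis.

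No relation contains $y_3y_3$, so all relations vanish at $(v_3,v_3)$. As commutative polynomials they span $z_0z_1,z_0z_2,z_1z_2$. Hence $v_3$ is proportional to some $f_a$, and by applying $K$ we may take $v_3=f_1$.

The relation led by a word in $y_1,y_2$ vanishes on the plane spanned by $v_2,v_3$. It also lacks either all words beginning with $y_3$ or all words ending with $y_3$. So it is a multiple of the first or the second relation above. But either of these vanishes on the span of $f_1$ and $af_0+bf_2$ only if $a+b=ab=0$. This contradiction completes the proof of the theorem.

## Appendix: The 26 solutions

| here | in [1] |
|---|---|
| H1 | B1 |
| H2 | B2 |
| H3 | D1, E2 |
| H4 | A1, A2 ($q=1$); D2 ($q=\omega$) |
| H5 | E1 |
| C | C1, C2 |
| J1 | A3, A4 ($\mu=0$); F5–F12 ($\mu=1$) |
| J2 | F1–F4 |
| J3 | G1 |
| J4 | G2 |

**Table 3: comparison of the two lists**

The list of [1] is also to be read up to transposition, and some of its entries are equivalent to each other.

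The first five rows follow by reading off $K=XQ$, $\theta$ and the nonzero $a_i,b_i$. The solutions C1 and C2 have the $u_i$ of section 4.2, once $\zeta_4$ in C2 is read as $\zeta_9^4$. They differ by a twist with a power of $K$. Their planes are isomorphic, since $Q$ has the same eigenvalues, so neither has a normal ordering.

In J1 with $\mu=0$, either $c_1=d_1=0$ and we are in the Hesse case, or translations remove $c_0,d_0$ and a rescaling gives A3.

For $m=e_{13}$, the basis used in [1] is $(6e_1,\ e_3,\ -e_2/6)$. In that basis
$$E_{222}=c_0,\quad E_{322}=-\frac{c_1+2}6,\quad F^{311}=\frac{2-d_1}{12},\quad F^{111}=\frac{d_0}{432},\quad F^{333}=-108\,d_3.$$
A rescaling makes $c_0$ equal to 0 or 1, and J2 becomes F1–F4. In J1 we have $c_1\ne d_1$, so after a transposition $d_1\ne0$. A translation then removes $d_0$, which gives F5–F8. The solutions F9–F12 are the members of J1 with $d_1=2$.

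For $m=e_{12}+e_{23}$, the basis is $(6e_1,\ 3e_1+e_2,\ e_3/6)$. The solutions G1 and G2 have $(c,d,c_0,d_0)=(0,-1,0,7)$ and $(2,-2,32,22)$.
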